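# The long-time limits of the Schur flow for arbitrary complex initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simon determined the long-time limits of the semi-infinite Schur flow for real initial data. We determine exactly which limits occur for complex initial data, with no assumption on the spectral measure. Subsequential limits can fill an infinite-dimensional set of equilibria, and in the only case where convergence can fail, they generically do. Actual limits are rigid: apart from the contribution of eigenvalues, they lie in four explicit finite-dimensional families. We also prove a Tauberian characterization of the nonperiodic limits and show that finitely many coefficients force convergence to them.

## 1. Known and new results

The Schur flow is
$$\alpha_n'=(1-|\alpha_n|^2)(\alpha_{n+1}-\alpha_{n-1}),\qquad n\ge0,\quad \alpha_{-1}=-1,\quad |\alpha_n(0)|<1 .$$
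Let $\mu$ be the probability measure on the unit circle $\mathbb T$ with Verblunsky coefficients $\alpha_n(0)$. Let $\sigma_{\rm ess}$ be the set of accumulation points of its support, and put
$$\Theta=\min\{|\theta|:e^{i\theta}\in\sigma_{\rm ess}\},\quad \zeta=e^{i\Theta},\quad x(z)=2\cos\Theta-2\operatorname{Re}z,\quad \mu_t=e^{-tx}\mu .$$
If $\Phi_n$ denotes the monic orthogonal polynomials, the solution is $\alpha_n(t)=-\overline{\Phi_{n+1}(0;\mu_t)}$ [G, Theorem 1]. Unless stated otherwise, limits are taken as $t\to\infty$ with $n$ fixed.

### Previous results

Golinskii [G] treated zero initial data, and Killip and Nenciu [KN] treated finite systems. The analogous Toda problem was studied by Deift, Li and Tomei [DLT]. The strongest results I know for the present problem are those of Simon [S]:

* For real data the flow converges, and the limits are listed (Theorem 1.1, the main theorem).
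* For complex data it converges if $\{x<0\}$ contains infinitely many atoms, or if $\{x=0\}$ contains only one point of the support (Theorems 7.1 and 7.2).
* When both $\zeta$ and $\bar\zeta$ are essential, limits are stated, with sketched proofs, under power-law assumptions on $\mu$ at both points (Theorems 7.3 and 7.4).
* There are complex data for which $\alpha_0(t)$ diverges (Proposition 1.3). It is suggested, without proof, that all the $\alpha_n(t)$ can diverge.

### Notation for limits

A *letter* is a symbol $[w]$ with $w\in\mathbb T$, or a symbol $[w;r]$ with $w\in\mathbb T$, $\operatorname{Im}w>0$ and $0<r<\infty$. A word, read from left to right, produces polynomials $\Psi_0=1,\Psi_1,\dots$ as follows. If $\Psi_n$ is the last polynomial produced, then

* $[w]$ produces $\Psi_{n+1}=(z-w)\Psi_n$;
* $[w;r]$ produces $\Psi_{n+1}=\big(z-\frac{rw+\bar w}{r+1}\big)\Psi_n$ and $\Psi_{n+2}=(z-w)(z-\bar w)\Psi_n$.

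The flow *converges to the word* if $\Phi_n(\cdot\,;\mu_t)\to\Psi_n$ for all $n$. Then $\alpha_n(t)\to-\overline{\Psi_{n+1}(0)}$. By the Szegő recursion, convergence of $\alpha_0,\dots,\alpha_{n-1}$ is equivalent to convergence of $\Phi_1,\dots,\Phi_n$. Every infinite word gives a stationary solution.

Let $S$ be the set of atoms of $\mu$ in $\{x\le0\}$. For a finite set $F$ write $P_F=\prod_{w\in F}(z-w)$. Define a word $W_S$ by going through the level sets of $x$ on $S$ in increasing order. A level $\{w\}$ gives $[w]$. A level $\{w,\bar w\}$ with $\operatorname{Im}w>0$ gives $[w;r]$, where
$$r=\frac{|P_F(w)|^2\mu(\{w\})}{|P_F(\bar w)|^2\mu(\{\bar w\})}$$
and $F$ is the union of the earlier levels. If $S$ is infinite, the level $x=0$ is never reached.

Call $\mu$ **two-edged** if $S$ is finite, $0<\Theta<\pi$, and $\zeta,\bar\zeta\in\sigma_{\rm ess}$. In that case put
$$N=|S|,\qquad \mu'=|P_S|^2\mu,\qquad \kappa=2\sin\Theta .$$
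Let $\nu_\pm$ be the image under $x$ of the restriction of $\mu'$ to $\{\pm\operatorname{Im}z>0\}$. Let $h_n^\pm(t)$ be the squared norm of the $n$th monic orthogonal polynomial of $e^{-tx}\nu_\pm$ on the real line. We write $(a)_j=a(a+1)\cdots(a+j-1)$.

### Results

**Theorem A (all limits).** Let the initial data be arbitrary.

(a) If $S$ is infinite, the flow converges to $W_S$. If $S$ is finite and $\{\zeta,\bar\zeta\}\cap\sigma_{\rm ess}=\{\xi\}$, it converges to $W_S[\xi]^\infty$.

In all other cases $\mu$ is two-edged, and the following hold.

(b) Every subsequential limit is $W_SV$, where $V$ belongs to the set $\mathcal V$ of infinite words in the letters $[\zeta]$, $[\bar\zeta]$, $[\zeta;r]$. The flow converges if and only if every ratio $h_p^+/h_q^-$ has a limit in $[0,\infty]$.

(c) If the flow converges, then, possibly after complex conjugation of the data, $V$ is one of

1. $[\zeta]^\infty$;
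2. $[\zeta]^k([\zeta][\bar\zeta])^\infty$, with $k\ge0$;
3. $[\zeta;r]^\infty$, with $0<r<\infty$;
4. $[\zeta]^k[\zeta;r_0][\zeta;r_1]\cdots$, with $k\ge1$, $0<r_0<\infty$ and
$$r_j=r_0\binom{k+j}{j}\frac{(\rho+k)_j}{(\rho+2k)_j}.\tag{1}$$
Here $\rho\in[0,\infty]$, the last fraction is $1$ when $\rho=\infty$, and $\rho\ge2$ if $\zeta\in S$.

(d) The list is exact. Given $\Theta\in(0,\pi)$, a finite set $S\subset\{x\le 0\}$, and masses on $S$ up to a common factor, every word in (c) occurs.

In type 4, with $\omega=\overline{P_S(0)}(-\bar\zeta)^k$, the limits are
$$\alpha_{N+k+2j-1}\to-\omega,\qquad \alpha_{N+k+2j}\to\omega\,\frac{r_j\bar\zeta+\zeta}{r_j+1}\qquad(j\ge0).$$

**Theorem B (the nonperiodic limits).** Let $\mu$ be two-edged and $k\ge1$.

(a) Suppose that $\alpha_n(t)\to\alpha_n^*$ for $n\le N+k+4$, and that $N+k$ is the first index $n\ge N$ with $|\alpha_n^*|<1$. If $k=1$, suppose also that $\alpha^*_{N+1}\ne\alpha^*_{N+3}$. Then all the $\alpha_n(t)$ converge, and the limit is of type 4 up to conjugation.

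(b) For $0<\rho<\infty$, the flow converges to the type 4 limit with parameters $(k,\rho,r_0)$ if and only if $\nu_+((0,u])$ is regularly varying of index $\rho$ as $u\downarrow0$ and
$$\lim_{u\downarrow0}\frac{\nu_-((0,u])}{u^{2k}\,\nu_+((0,u])}=\frac{k!\,(\rho)_k}{\kappa^{4k}(\rho+1)_{2k}\,r_0}.$$

(c) Put $\sigma_\pm=(h_1^\pm/h_0^\pm)^{1/2}$. The flow converges to the type 4 limit with parameters $(k,\infty,r_0)$ if and only if
$$(1/\sigma_\pm)'\to0,\qquad \sigma_+/\sigma_-\to1,\qquad k!\,\sigma_+^{2k}h_0^+/h_0^-\to\kappa^{4k}r_0 .$$

**Theorem C (generic divergence).** Let $\mu$ be two-edged, and let $\mathcal G=\{g\in L^1(\mu):g>0\text{ a.e.},\ g=1\text{ on }S\}$. For $g$ in a dense $G_\delta$ subset of $\mathcal G$, the flow of the normalized measure $g\mu$ has every word $W_SV$, $V\in\mathcal V$, as a subsequential limit. In particular, no $\alpha_n(t)$ with $n\ge N$ converges.

### Comparison with earlier work

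Theorem A(a) is essentially Simon's. The new results are Theorem A(b)–(d) and Theorems B and C.

For real two-edged data $\nu_+=\nu_-$, which gives type 3 with $r=1$. Together with (a), this recovers [S, Theorem 1.1]. Theorem C with $S=\emptyset$ shows that all coefficients can diverge.

Theorem B(b) also corrects [S, Theorem 7.4] in the arXiv version. For edge exponents differing by $2k$, that theorem states limits independent of $j$. This fails for $k\ge1$: for example, $k=\rho=1$ gives $r_j=2r_0(j+1)/(j+2)$.

Heine's formula, used below, also appears in [S] and underlies [KN]. The cases $0<\rho<\infty$ and $\rho=\infty$ correspond to gamma and normal laws. Balkema, Klüppelberg and Resnick [BKR] showed that these are the only scaling limits of an exponential family, assuming that a scaling limit exists. Our main step, Proposition 4, derives such scaling from convergence of the unscaled flow.

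## 2. Hankel determinants at one edge

An *edge measure* is a finite positive measure $\nu$ on $(0,4]$ whose closed support contains $0$. Both $\nu_\pm$ are edge measures. Put $D_0=1$ and
$$D_n(t)=\det\Big(\int x^{i+j}e^{-tx}d\nu\Big)_{i,j=0}^{n-1}=\frac1{n!}\int e^{-tX}\prod_{i<j}(x_i-x_j)^2\,d\nu^{\otimes n},\qquad X=\sum_i x_i.\tag{2}$$
Then $h_n=D_{n+1}/D_n$. Set $Q_n=-\log D_n$ and, for $n\ge1$, $A_n=h_n/h_{n-1}$. Sylvester's identity $D_nD_n''-(D_n')^2=D_{n+1}D_{n-1}$ gives the classical Toda relations
$$-Q_n''=A_n,\qquad -\log A_n=Q_{n+1}-2Q_n+Q_{n-1}.\tag{3}$$

For every $\varepsilon>0$ we have $D_n\ge c_\varepsilon e^{-\varepsilon t}$ with $c_\varepsilon>0$, because $(0,\varepsilon/n)$ contains infinitely many support points. The region $\max x_i\ge\delta$ contributes $O(e^{-\delta t})$ to (2). Hence the probability measure defined by (2) concentrates at the origin. We call this the *concentration argument*.

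**Lemma 1.** For $n\ge1$:

(a) $Q_n\to\infty$, $0<Q_n'\to0$, $A_n\to0$, and $Q_n\ge n(n-1)\log t-C$.

(b) For large $t$, $0\le Q_{n-1}\le Q_n$ and $Q_n/n\le-\log h_{n-1}\le Q_n$.

(c) $\liminf(-\log A_n)/\log t\le2$.

(d) If $Q_n=o(Q_{n+1})$, then $n=1$ and $\liminf Q_2/\log t=2$.

*Proof.* (a) $D_n\to0$ by dominated convergence. The quantities $Q_n'$ and $A_n$ are the mean and variance of $X$, so they tend to $0$. The integrand in (2) is at most $X^{n(n-1)}e^{-tX}\le Ct^{-n(n-1)}$.

(b) Eventually $1\ge h_0\ge\dots\ge h_{n-1}$, and $Q_n=-\sum_{j<n}\log h_j$.

(c) Otherwise $A_n\le t^{-2-\varepsilon}$ eventually. Then $Q_n'=\int_t^\infty A_n$ is integrable, contradicting $Q_n\to\infty$.

(d) By (3) and (b), $-\log A_n\sim Q_{n+1}$. So (a) and (c) give $n(n+1)\le\liminf Q_{n+1}/\log t\le2$. ∎

By (a) and l'Hôpital's rule, for any two such pairs $(Q,A)$ and $(\tilde Q,\tilde A)$,
$$A/\tilde A\to\lambda\in[0,\infty]\quad\Longrightarrow\quad Q'/\tilde Q'\to\lambda\ \text{ and }\ Q/\tilde Q\to\lambda.\tag{4}$$

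## 3. Reduction to the edges: proof of Theorem A(a), (b)

The *$n$-point ensemble* of a measure $\sigma$ on $\mathbb T$ is the probability measure proportional to $\prod_{i<j}|z_i-z_j|^2\,d\sigma^{\otimes n}$. Heine's formula [OPUC, (1.5.80)] says that
$$\Phi_n(z;\sigma)=\mathbb E\prod_{i=1}^n(z-z_i).$$
An atom $w$ is among the $z_i$ with probability $\sigma(\{w\})\sum_{j<n}|\varphi_j(w)|^2$, where the $\varphi_j$ are the orthonormal polynomials. By Cauchy–Schwarz, this probability is at least $\sigma(\{w\})|B(w)|^2/\int|B|^2d\sigma$ for every nonzero polynomial $B$ of degree less than $n$.

**Lemma 2.** Let $F$ be a finite set of atoms such that $x>x_*:=\max_Fx$ holds $\mu$-a.e. off $F$. Then for $n\ge0$,
$$\Phi_{|F|+n}(z;\mu_t)=P_F(z)\,\Phi_n(z;|P_F|^2\mu_t)+o(1).$$

*Proof.* For $w\in F$ take $B=P_F/(z-w)$. We have $\mu_t(\mathbb T\setminus F)=o(e^{-tx_*})$ and $\mu_t(\{w\})\ge ce^{-tx_*}$. So $w$ is occupied with probability tending to $1$. Given that all of $F$ is occupied, the other points form the $n$-point ensemble of $|P_F|^2\mu_t$. ∎

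Take for $F$ the union of the first few levels of $S$. The normalized measure $|P_F|^2\mu_t$ concentrates on the next level, if there is one. So the cases $n=0,1$ of the lemma give convergence to the polynomials of $W_S$. This settles infinite $S$.

If $S$ is finite, take $F=S$. The measure $\mu'=|P_S|^2\mu$ is carried by $\{x>0\}$, and its support meets $\{x=0\}$ exactly in $\{\zeta,\bar\zeta\}\cap\sigma_{\rm ess}$. By the concentration argument, all points of the ensemble of $e^{-tx}\mu'$ approach this set in probability. This proves (a).

From now on $\mu$ is two-edged. For two points with $0<x<\delta$ in the same half-plane, $|z_i-z_j|=\kappa^{-1}|x_i-x_j|(1+O(\delta))$. For two such points in opposite half-planes, $|z_i-z_j|=\kappa(1+O(\delta))$. With $p$ upper and $q$ lower points, the total power of $\kappa$ in the ensemble is
$$2pq-p(p-1)-q(q-1)=p+q-(p-q)^2.$$
Apply the concentration argument on the circle and in (2). Letting $t\to\infty$ and then $\delta\to0$, we obtain
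$$\Phi_{N+n}(z;\mu_t)=P_S(z)\sum_{p+q=n}w_{p,q}(t)(z-\zeta)^p(z-\bar\zeta)^q+o(1),\tag{5}$$
where $(w_{p,q})_{p+q=n}$ is the probability vector proportional to $\kappa^{-(p-q)^2}D_p^+D_q^-$. Put
$$R_{p,q}=\frac{w_{p+1,q}}{w_{p,q+1}}=\kappa^{-4(p-q)}\frac{h_p^+}{h_q^-}.$$
Since $A_n^\pm\to0$,
$$R_{p+1,q}=o(R_{p,q}),\qquad R_{p,q}=o(R_{p,q+1}).\tag{6}$$

Any sequence of times tending to infinity has a subsequence along which each $R_{p,q}$ has a limit $R^*_{p,q}\in[0,\infty]$. Call $(p,q)$ a *tie* if $0<R^*_{p,q}<\infty$. By (6), on a line $p+q=d$, with $p$ increasing, the limits consist of infinities, then at most one tie, then zeros. Hence
$$\sum_{i>p}w_{i,\,p+q+1-i}=\frac{R_{p,q}}{1+R_{p,q}}+o(1).\tag{7}$$

We now read off the word along such a subsequence. Suppose $w_{p,q}\to1$, as holds for $(0,0)$. Then $R^*_{p-1,q}=\infty$ and $R^*_{p,q-1}=0$ whenever these are defined. By (6), only $w_{p+1,q}$ and $w_{p,q+1}$ can survive on the next level. There are three cases.

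* If $R^*_{p,q}=\infty$, then $w_{p+1,q}\to1$ and the next letter is $[\zeta]$.
* If $R^*_{p,q}=0$, then $w_{p,q+1}\to1$ and the next letter is $[\bar\zeta]$.
* If $R^*_{p,q}=r\in(0,\infty)$, then $R^*_{p,q+1}=\infty$ and $R^*_{p+1,q}=0$. So $w_{p+1,q+1}\to1$ and the next letter is $[\zeta;r]$.

Thus every subsequential limit is $W_SV$ with $V\in\mathcal V$.

The polynomials in the sum (5) are linearly independent. So (5) and (7) give the following statement, which completes the proof of (b).

> **(∗)** $\Phi_{N+d+1}$ converges if and only if every $R_{p,q}$ with $p+q=d$ converges in $[0,\infty]$. In that case $|\lim\alpha_{N+d}|<1$ if and only if there is a tie with $p+q=d$.

Conjugating the data exchanges $\nu_+$ and $\nu_-$, and replaces $R_{p,q}$ by $1/R_{q,p}$.

## 4. Rigidity

**Lemma 3.** Let $p,q\ge1$. If $R_{p-1,q-1}$ and $R_{p,q}$ both converge in $[0,\infty]$ as $t\to\infty$, then their limits are both $0$, both $\infty$, or both in $(0,\infty)$.

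*Proof.* Write $Q=Q_q^-$, and note that $A_p^+/A_q^-=R_{p,q}/R_{p-1,q-1}$.

Suppose that $R_{p-1,q-1}\to\infty$ while $R_{p,q}$ stays bounded. By (4), $Q_p^+=o(Q)$. Lemma 1(b) then gives, for large $t$,
$$\log R_{p-1,q-1}\ge Q/q-Q_p^+-C\ge Q/(2q).$$
Thus $A_p^+\le Ce^{-Q/(2q)}A_q^-$. Since $Q$ increases, integration over $[t,\infty)$ gives $(Q_p^+)'\le Ce^{-Q/(2q)}Q'$. So $Q_p^+$ is bounded, a contradiction. The case $R_{p-1,q-1}\to0$ is symmetric.

If $R_{p-1,q-1}$ has a limit in $(0,\infty)$, then $A_p^+/A_q^-$ has a limit $\lambda\in[0,\infty]$. By Lemma 1(b), $Q_p^+/Q$ stays bounded away from $0$ and $\infty$. So $0<\lambda<\infty$ by (4). ∎

Now suppose that $k\ge0$, $j\geq 1$, and $R_{k+i,i}\to r_i\in(0,\infty)$ for $0\le i\le j$. Put $\lambda_j=r_j/r_{j-1}$. Then
$$\frac{A^+_{k+j}}{A_j^-}\to\lambda_j,\qquad Q^+_{k+j}-Q_k^+-Q_j^-=-\sum_{i<j}\log\frac{h^+_{k+i}}{h_i^-}\ \text{ has a finite limit}.\tag{8}$$
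By (4), it follows that
$$Q_k^+/Q_j^-\to\lambda_j-1.\tag{9}$$
In particular $\lambda_j\ge1$. If $k\ge1$ and $\lambda_1=1$, then $Q_k^+=o(Q_{k+1}^+)$. So Lemma 1(d) gives
$$k\ge1,\ \lambda_1=1\quad\Longrightarrow\quad k=1\ \text{ and }\ \liminf Q_1^+/\log t=0.\tag{10}$$

The next proposition shows that, when $\lambda_1>1$, three ties determine everything.

**Proposition 4.** Let $k\ge1$. Suppose that $R_{k+j,j}\to r_j\in(0,\infty)$ for $j=0,1,2$, and that $\lambda_1>1$. Then there is $\beta\in[0,\frac1{2k}]$ such that, for all $n\ge1$,
$$\frac{A_n^-}{A_1^-}\to n\big(1+\beta(n-1)\big),\qquad \frac{A_n^+}{A_1^-}\to n\big(1+\beta(n-1-2k)\big).\tag{11}$$
With $\rho=1/\beta-2k\in[0,\infty]$, we have $t(Q_1^+)'\to\rho$ and $t(Q_1^-)'\to\rho+2k$.

*Proof.* Write $f=A_1^-$ and $y=-\log f=Q_2^--2Q_1^-$.

First, $\lambda_2>1$. Otherwise (9) gives $Q_1^-=o(Q_2^-)$, so $\liminf Q_1^-/\log t=0$ by Lemma 1(d). This is impossible, because $\lambda_1Q_1^-\sim Q_{k+1}^+\ge2\log t-C$. Define $\beta$ by
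$$2+2\beta=\frac{\lambda_1-1}{\lambda_2-1}=\lim\frac{Q_2^-}{Q_1^-}.$$
Since $y\to\infty$, we have $\beta\ge0$.

For a triple $v_1<v_2<v_3$ put
$$\Delta F=F(v_2)-\frac{v_3-v_2}{v_3-v_1}F(v_1)-\frac{v_2-v_1}{v_3-v_1}F(v_3)=-\int_{v_1}^{v_3}KF''.$$
The tent function $K$ satisfies $0\le K\le\min(v_2-v_1,v_3-v_2)$. Thus $\Delta Q_n^\pm=\int KA_n^\pm\ge0$. By (8), for $j=1,2$,
$$\Delta Q^+_{k+j}=(\lambda_j+o(1))\Delta Q_j^-,\qquad \Delta Q_k^+=(\lambda_j-1+o(1))\Delta Q_j^-+o(1),\tag{12}$$
uniformly over triples as $v_1\to\infty$. Hence $\Delta y\le\Delta Q_2^-\le C\Delta Q_1^-+o(1)$. So there are $T,\eta>0$ such that
$$v_1\ge T,\quad \int Kf\le\eta\quad\Longrightarrow\quad\Delta y\le1.\tag{13}$$

**Step 1: a local bound at all large times.** Put $\tau=f(t)^{-1/2}$ and $\delta=\sqrt{\eta/(2e^2)}$. We claim that $t-\delta\tau\to\infty$ and that, for large $t$,
$$f\le e^2f(t)\quad\text{on }[t-\delta\tau,\,t+\delta\tau].\tag{14}$$

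Let $u$ be a nearest point to $t$ with $f(u)=e^2f(t)$, and put $\ell=|u-t|$. Since $0<f\to0$, for each $T'$ and all large $t$ the value $e^2f(t)$ is attained in $(T',t)$. So $u$ exists and $t-\ell\to\infty$. Also $f\le f(u)$ on $[t-\ell,t+\ell]$. It suffices to prove that $\ell\ge\delta\tau$, that is, $2\ell^2f(u)\ge\eta$.

Suppose instead that $2\ell^2f(u)<\eta$. Let $v\ge T$ move away from $t$ on the side opposite to $u$, and put $I(v)=\ell\,|\int_u^vf|$. Initially $I(t)\le\ell^2f(u)<\eta$. As long as $I(v)\le\eta$, we can apply (13) to the triple formed by $u,t,v$. Since $y(t)-y(u)=2$, it gives
$$2-\frac{\ell}{|v-u|}\big(y(v)-y(u)\big)\le1,\qquad\text{so}\qquad f(v)\le f(u)e^{-|v-u|/\ell}.$$
Integrating this bound gives $I(v)\le2\ell^2f(u)<\eta$. By continuity, the bound therefore holds for all $v\ge T$ on that side.

If $u<t$, then $f$ decays exponentially, contradicting Lemma 1(c). If $u>t$, then $f(T)\le e^2f(t)$, which is false for large $t$. This proves the claim.

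**Step 2: scaling limits.** Take any sequence $t_i\to\infty$, and put $\tau_i=f(t_i)^{-1/2}$. For $Q=Q_n^\pm$ and $|s|<\delta$, set
$$g_i(s)=-Q(t_i+\tau_is)+Q(t_i)+s\tau_iQ'(t_i)\ge0.$$
Call $Q$ *tame* if $g_i(s)$ is bounded in $i$ for each $s$. This is equivalent to boundedness of $\Delta Q$ on each fixed triple in the variable $s$, because $g_i(s)+g_i(-s)$ is twice such a difference.

By (2), $e^{g_i}$ is the moment generating function of a probability measure. If $Q$ is tame, these measures are tight. Along a subsequence they converge weakly, and the $g_i$ converge locally uniformly with all derivatives. Hence
$$g_i''(s)=\tau_i^2A_n^\pm(t_i+\tau_is)\to a_n^\pm(s).$$
The limit is the variance of an exponential tilt of the limiting measure. It is therefore smooth, and either everywhere positive or identically zero. Call it the *profile* of $Q$. The function $Q_0=0$ has profile $0$. We pass to subsequences freely.

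By (14), $Q_1^-$ is tame. Its profile $a$ satisfies $a(0)=1$, so $a>0$. By (12), $Q_k^+$, $Q_{k+1}^+$ and $Q_2^-$ are tame. A continuous function is determined by its integrals against tent functions, so (12) also gives
$$a_k^+=(\lambda_1-1)a,\qquad a_{k+1}^+=\lambda_1a,\qquad a_2^-=(2+2\beta)a.$$
Applying $\Delta$ to $-\log f=Q_2^--2Q_1^-$ and passing to the limit gives
$$(\log a)''=2\beta a.\tag{15}$$

The Toda relation (3) now propagates this information. Suppose that $Q_n$ has profile $c_na$ with $c_n>0$, and that one of $Q_{n\pm1}$ has a profile that is a constant multiple of $a$. Then $\log(\tau_i^2A_n(t_i+\tau_is))$ converges locally uniformly to $\log(c_na(s))$. By (3), the other neighbour is tame. By (3) and (15), its profile is also a multiple of $a$, and the constants satisfy
$$c_{n+1}-2c_n+c_{n-1}=2\beta.$$

Define the polynomials
$$c^-(n)=n+\beta n(n-1),\qquad c^+(n)=\lambda_1-1+c^-(n-k).$$
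Upward induction gives $a_n^-=c^-(n)a$ for $n\ge1$, and $a_n^+=c^+(n)a$ for $n\ge k$. Downward induction continues while $c^+(n)>0$. Profiles are nonnegative and $a_0^+=0$, so it stops at an integer $m$ with $0\le m<k$ and $c^+(m)=0$.

Neither $c^\pm$ nor $m$ depends on the sequence $(t_i)$. Evaluating at $s=0$, we conclude that, as $t\to\infty$,
$$A_n^-/f\to c^-(n)\quad(n\ge1),\qquad A_n^+/f\to c^+(n)\quad(n\ge\max(m,1)).\tag{16}$$

**Step 3: the constants.** Write $Q=Q_1^-$. By (4) and (16),
$$f'/f=2Q'-(Q_2^-)'=-(2\beta+o(1))Q'.$$
Both $f$ and $(Q')^2$ tend to $0$, and $((Q')^2)'=-2Q'f$. So l'Hôpital's rule gives $(1/Q')'=f/(Q')^2\to\beta$. Therefore
$$tQ'\to1/\beta,\qquad Q/\log t\to1/\beta .$$

Suppose $m\ge1$. Then $Q_m^+=o(Q_{m+1}^+)$ by (16). Lemma 1(d) gives $m=1$ and $c^+(2)/\beta=2$. Hence $c^+(0)=2\beta+2c^+(1)-c^+(2)=0$.

So in every case $m\le1$ and $c^+(0)=0$. Consequently
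$$c^+(n)=c^-(n-k)-c^-(-k)=n\big(1+\beta(n-1-2k)\big),$$
which proves (11). Finally, $c^+(1)=1-2k\beta\ge0$, and $t(Q_1^+)'\to c^+(1)/\beta=\rho$ by (4). ∎

Under the hypotheses of Proposition 4, for every $j\ge1$,
$$\frac{R_{k+j,j}}{R_{k+j-1,j-1}}=\frac{A^+_{k+j}}{A_j^-}\to\frac{k+j}{j}\cdot\frac{\rho+k+j-1}{\rho+2k+j-1}.\tag{17}$$
Thus every $R_{k+j,j}$ converges to the value $r_j$ in (1). By (6), all other $R_{p,q}$ tend to $0$ or $\infty$. So the flow converges to a word of type 4.

### Proof of Theorem A(c)

All the limits $R^*_{p,q}$ exist. By Lemma 3, whether $R^*_{p,q}$ is $0$, $\infty$ or a tie depends only on $d=p-q$. By (6), as $d$ increases we see infinities, then at most one diagonal of ties, then zeros.

Suppose there are no ties. After conjugation if necessary, either all limits are $\infty$, or they are $\infty$ exactly for $d\le k$, where $k\ge0$. The rule in Section 3 gives types 1 and 2.

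Otherwise we may assume that the ties lie on $d=k\ge0$. Then $V=[\zeta]^k[\zeta;r_0][\zeta;r_1]\cdots$, and there are three cases.

* If $k=0$, then (9) gives $\lambda_j=1$ for all $j$. This is type 3.
* If $k\ge1$ and $\lambda_1>1$, then (17) gives type 4.
* If $k\ge1$ and $\lambda_1=1$, then $k=1$ by (10). Since $Q_j^-\ge Q_1^-$ eventually, (9) gives $\lambda_j=1$ for all $j$. This is (1) with $k=1$ and $\rho=0$.

In the last two cases $\rho=\liminf Q_1^+/\log t$. If $\zeta\in S$, then $|P_S|^2\le Cx^2$ on the upper part of $\{x>0\}$. Hence $D_1^+\le Ct^{-2}$ and $\rho\ge2$. ∎

### Proof of Theorem B(a)

By (∗), $R_{p,q}$ converges whenever $p+q\le k+4$, and the first tie has $p+q=k$. By Lemma 3 this tie is $(k,0)$ or $(0,k)$. After conjugation it is $(k,0)$. By Lemma 3 again, $(k+1,1)$ and $(k+2,2)$ are ties.

If $\lambda_1=1$, then $k=1$ by (10) and $r_0=r_1$. This gives $\alpha^*_{N+1}=\alpha^*_{N+3}$, which is excluded. So Proposition 4 and (17) apply. ∎

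## 5. Domains of attraction and examples

### Proof of Theorem B(b), (c)

For $\rho>0$, formula (1) gives $\lambda_1=(k+1)(\rho+k)/(\rho+2k)>1$, and this is strictly increasing in $\rho$. So convergence to the type 4 limit implies the conclusions of Proposition 4 with the same $\rho$.

**(b)** Let $\nu$ be an edge measure and $0<\rho<\infty$. Karamata's Tauberian theorem [BGT, Theorem 1.7.1′] says that $\nu((0,u])$ is regularly varying of index $\rho$ at $0$ if and only if $h_0$ is regularly varying of index $-\rho$ at infinity. In that case $h_0(t)\sim\Gamma(\rho+1)\nu((0,1/t])$.

Under the probability measure $e^{-tx}\nu/h_0(t)$, the variable $tx$ then has moment generating function $h_0(t(1-s))/h_0(t)\to(1-s)^{-\rho}$ for $s<1$. So its moments converge to those of the gamma law. The norms of the monic Laguerre polynomials give
$$h_n\sim n!\,(\rho)_n\,t^{-2n}h_0.\tag{18}$$

Either side of the asserted equivalence implies that $\nu_+$ and $\nu_-$ are regularly varying, with indices $\rho$ and $\rho+2k$. For the convergence side this follows from the limits of $t(Q_1^\pm)'$. By (18),
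$$R_{k+j,j}\sim\binom{k+j}{j}\frac{(\rho+k)_j}{(\rho+2k)_j}\cdot\frac{k!\,(\rho)_k}{\kappa^{4k}(\rho+1)_{2k}}\cdot\frac{t^{-2k}\nu_+((0,1/t])}{\nu_-((0,1/t])}.$$
Together with (6), this proves both directions.

**(c)** Suppose $(1/\sigma)'\to0$, where $\sigma^2=A_1$. Then $1/\sigma=o(t)$, and $\sigma(t+s/\sigma(t))/\sigma(t)\to1$ locally uniformly in $s$. So the logarithm of the moment generating function of the standardized tilted measure tends to $s^2/2$. The norms of the monic Hermite polynomials give $h_n\sim n!\,\sigma^{2n}h_0$. The three stated conditions therefore imply $R_{k+j,j}\to r_0\binom{k+j}{j}$, as required.

Conversely, assume convergence with $\rho=\infty$, so that $\beta=0$. By (11), $A_n^\pm\sim nA_1^-$. This gives the second condition and, since $R_{k,0}\to r_0$, the third.

For the first condition put $Y=\log A_1^\pm$. Then $Y\to-\infty$, $Y'\to0$, and $Y''=A_2^\pm-2A_1^\pm=o(e^Y)$. Given $\varepsilon>0$, choose $T$ with $|Y''|\le\varepsilon e^Y$ on $[T,\infty)$. Take $t>T$ with $Y(t)<Y(T)$. Move from $t$ in the direction in which $Y$ decreases, until $Y'$ vanishes or $+\infty$ is reached. This path cannot reach $T$. Integrating $2Y'Y''$ along it gives $Y'(t)^2\le2\varepsilon e^{Y(t)}$. Hence $(e^{-Y/2})'\to0$. ∎

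### Proof of Theorem A(d)

Fix a small $\delta_0>0$. We prescribe $\nu_\pm$ on $(0,\delta_0)$, pull them back to the two arcs, divide by $|P_S|^2$, and add the atoms on $S$. The resulting measure is finite provided that $\int x^{-2}d\nu_+<\infty$ if $\zeta\in S$, and $\int x^{-2}d\nu_-<\infty$ if $\bar\zeta\in S$. Normalization does not change $R_{p,q}$.

We use two families of measures on $(0,\delta_0)$:
$$d\nu^\rho=\frac{x^{\rho-1}}{\log^2x}\,dx\quad(\rho\ge0),\qquad d\gamma^b=x^be^{-1/x}\,dx\quad(b\ge0).$$
The integrability condition holds for $\nu^\rho$ when $\rho\ge2$, and for every $\gamma^b$.

For the first family,
$$h_n(\nu^\rho)\sim n!\,\Gamma(n+\rho)\,t^{-2n-\rho}\log^{-2}t\qquad(n+\rho>0).\tag{19}$$
For $\rho>0$ this is (18). For $\rho=0$, the moments of $e^{-tx}\nu^0$ satisfy $m_0\sim1/\log t$ and $m_j\sim(j-1)!\,t^{-j}\log^{-2}t$ for $j\ge1$. In the matrix $(t^{i+j}m_{i+j}\log^2t)$ only the corner entry is unbounded, and its cofactor has a positive limit. Hence $D_{n+1}(\nu^0)\sim m_0D_n(\nu^2)$, which gives (19).

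For the second family put $x_0=t^{-1/2}$, $\sigma^2=t^{-3/2}/2$ and $x=x_0+\sigma u$. Then $tx+1/x=2\sqrt t+u^2x_0/(2x)$. For large $t$, the rescaled density is dominated by $(1+|u|)^be^{-u^2/(2+2|u|)}$ and tends to $e^{-u^2/2}$. Hence
$$h_n(\gamma^b)\sim\sqrt{2\pi}\,n!\,\sigma^{2n+1}t^{-b/2}e^{-2\sqrt t}.\tag{20}$$

By (19), (20) and the rule in Section 3, the following choices give all the words. The constant $C>0$ adjusts $r$ or $r_0$.

| Word | $\nu_+$ | $\nu_-$ |
|---|---|---|
| type 1 | $\nu^2$ | $\gamma^0$ |
| type 2 | $\nu^2$ | $\nu^{2k+3}$ |
| type 3 | $\nu^2$ | $C\nu^2$ |
| type 4, $\rho<\infty$ | $\nu^\rho$ | $C\nu^{\rho+2k}$ |
| type 4, $\rho=\infty$ | $\gamma^0$ | $C\gamma^{3k}$ |

This completes the proof of Theorem A. ∎

## 6. Proof of Theorem C

In the closed set $\{g\ge0,\ g=1\text{ on }S\}\subset L^1(\mu)$, each condition $\mu(\{g=0\})<1/n$ is open. So $\mathcal G$ is a $G_\delta$ subset of a complete metric space, and hence a Baire space. All the measures $g\mu$ have the same $\Theta$, $S$ and $W_S$.

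Fix $V\in\mathcal V$, with polynomials $\Psi_n$, and an integer $M\ge1$. Call a measure $\sigma$ *good* if it has at least $M$ support points and $\|\Phi_n(\cdot\,;\sigma)-\Psi_n\|<1/M$ for $n\le M$, in the maximum norm on coefficients. Goodness is invariant under scalar multiples and stable under small changes of the moments. So
$$U(V,M)=\{g\in\mathcal G: e^{-tx}g\mu'\text{ is good for some }t>M\}$$
is open. We show that it is dense.

*For every $\delta>0$ there is a bounded $\phi\ge0$, vanishing outside $\{0<x<\delta/2\}$, such that $\phi\mu'$ is good.* For each of the first $M$ letters of $V$, choose a group of support points of $\mu'$ in that set. Take one point near $\zeta$ for $[\zeta]$, one near $\bar\zeta$ for $[\bar\zeta]$, and one near each for $[\zeta;r]$. Choose all the points distinct. Give a point $w$ in the $i$th group the mass $\varepsilon^im_w$, with $m_w>0$.

As $\varepsilon\to0$, the ensembles of this measure fill the groups in order. When only one point of a group $\{w,w'\}$ is occupied, the odds for $w$ tend to $m_w|P_F(w)|^2/(m_{w'}|P_F(w')|^2)$, where $F$ is the union of the earlier groups. Choose the masses so that the odds for the point near $\zeta$ equal $r$. By Heine's formula, the measure is good if the points are close enough to the edges and $\varepsilon$ is small. Replacing each point mass by the same mass of a multiple of $\mu'$ on a small surrounding arc gives $\phi$.

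Now let $g\in\mathcal G$. For small $\delta$, the function $g_*=1_S+g1_{\{x>2\delta\}}$ is close to $g$ in $L^1(\mu)$. Put
$$g_t=g_*+e^{t(x-\delta)}\phi .$$
Then $g_t\to g_*$ in $L^1(\mu)$, while $e^{t\delta}e^{-tx}g_t\mu'\to\phi\mu'$ in total variation. Fix a large $t$, and add to $g_t$ a sufficiently small positive multiple of $1_{\{x>0\}}$. The result lies in $U(V,M)$ and is close to $g$. So $U(V,M)$ is dense.

Intersect the sets $U(V,M)$ over all $M$ and over a countable set of words that is dense in $\mathcal V$ for coefficientwise convergence. By Lemma 2, for $g$ in this intersection each of the corresponding words $W_SV$ is a subsequential limit. The set of subsequential limits is closed, so it contains $W_SV$ for every $V\in\mathcal V$.

Finally, for each $n\ge N$, some of these words have $|\alpha_n|=1$ and others have $|\alpha_n|<1$. So $\alpha_n(t)$ diverges. ∎
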